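\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tor}{\mathrm{tor}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{criterion*}{Criterion}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sylow Subgroups and Extensions of Hilbertian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thornhill proved that closed subgroups of $\prod_p\GL_n(\Z_p)$ are Galois-Hilbertian. We give a short proof that needs neither the theorem of Larsen and Pink nor Haran's Hilbertianity criteria. We show that if a Galois extension of a Hilbertian field has a non-Hilbertian intermediate field, then for some prime $\ell$ its Galois group involves every finite $\ell$-group. The group $\prod_p\GL_n(\Z_p)$ has this property for no $\ell$. The argument covers all intermediate fields, so it also reproves Jarden's Kuykian conjecture, first settled by Bary-Soroker, Fehm, and Wiese.
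\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kuyk \cite{K70}, abelian extensions of Hilbertian fields are Hilbertian. This applies in particular to subfields of cyclotomic extensions. Replacing roots of unity by torsion points, Jarden arrived at what is now called the Kuykian conjecture.

\begin{conjecture*}\cite{J10}
For an abelian variety $A$ over a Hilbertian field $K$, all fields between $K$ and $K(A_{\tor})$ are Hilbertian.
\end{conjecture*}

Jarden settled the case of number fields. Fehm, Jarden, and Petersen \cite{FJP12} treated further base fields, including the finitely generated ones. Thornhill \cite{T13} allowed any Hilbertian base field and dealt with the intermediate fields that are Galois over it, by means of the following notion.

\begin{definition}\cite{T13}
Let $G$ be a profinite group. One says that $G$ is \emph{Galois-Hilbertian} if a Galois extension of a Hilbertian field is Hilbertian whenever its Galois group is a quotient of $G$ by a closed normal subgroup.
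\end{definition}

Our purpose is to give a simpler proof of his main theorem.

\begin{theorem*}\cite{T13}
Let $n\geq1$. All closed subgroups of $\prod_p\GL_n(\Z_p)$ are Galois-Hilbertian.
\end{theorem*}

Thornhill cuts such a group into layers using the structure theorem of Larsen and Pink \cite{LP11} for finite linear groups. He handles the layers with Kuyk's theorem, Haran's diamond theorem \cite{H99}, and the Hilbertianity of small extensions. Bary-Soroker, Fehm, and Wiese \cite{BFW16} extended the conclusion to all intermediate fields, which proved the conjecture. They too use Larsen--Pink, together with Haran's twisted wreath product criterion and a study of the abelian-simple length of twisted wreath products.

The proof below uses none of these results, and it also reaches all intermediate fields. A \emph{section} of a profinite group is a continuous quotient of a closed subgroup. A section of a section is again a section.

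\begin{criterion*}
Let $N$ be a Galois extension of a Hilbertian field $K$. Suppose that for each prime $\ell$ some finite $\ell$-group is not a section of $\Gal(N/K)$. Then all fields between $K$ and $N$ are Hilbertian.
\end{criterion*}

To prove the criterion, we take one polynomial witnessing that an intermediate field is not Hilbertian, and we specialize it repeatedly. Each specialization adds a factor of bounded order to an iterated wreath product. Some prime $\ell$ divides the orders of infinitely many factors, and then all finite $\ell$-groups appear. To apply the criterion, we need only look at pro-$\ell$ subgroups of $\prod_p\GL_n(\Z_p)$, one $\ell$ at a time. Their components at $p\neq\ell$ are finite monomial groups, so nonabelian simple groups never have to be examined.

Several ingredients are borrowed. The use of wreath products in this subject goes back to Kuyk \cite{K70} and was developed by Haran and Jarden \cite{HJ91} and Haran \cite{H99}. Lemma \ref{lem:spec} is their substitution of conjugate linear forms, and Lemma \ref{lem:step} is an untwisted, permutational version of the construction behind \cite[Thm.~3.2]{H99}. The idea of playing wreath products against a bound on the length of a group appears in \cite{BFW16}. Excluded sections are familiar from Shalev's characterization of $p$-adic analytic groups \cite{Sh92}, and Lemma \ref{lem:rank} is well known \cite{DDMS99}. What we have not found in the literature is the iteration of Lemma \ref{lem:step} and the resulting reduction to Sylow subgroups.

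We write $K_s$ for a separable closure of $K$ and $\Gal(K)$ for $\Gal(K_s/K)$. We use the usual one-variable form of the definition \cite[\S\S12.1, 13.2]{FJ08}: $K$ is \emph{Hilbertian} if, for every irreducible $f\in K[T,X]$ that is monic and separable in $X$, there are infinitely many $a\in K$ with $f(a,X)$ irreducible over $K$. We need two textbook facts on specialization. In both, $U=(U_1,\dots,U_m)$ is a tuple of variables.

\begin{itemize}
\item[(S)] Let $L$ be a field, let $h\in L[U,X]$ be monic in $X$, and let $u\in L^m$ be such that $h(u,X)$ is separable. Then the Galois group of $h(u,X)$ over $L$ embeds in that of $h$ over $L(U)$ \cite[\S6.1]{FJ08}.
\item[(H)] Let $K$ be Hilbertian and $0\neq g\in K_s[U]$. Consider finitely many pairs $(L,h)$, where $L/K$ is finite separable and $h\in L[U,X]$ is monic and separable in $X$. Then there is $u\in K^m$ with $g(u)\neq0$ such that, for each pair, $h(u,X)$ is separable and its Galois group over $L$ is isomorphic, as a permutation group of the roots, to that of $h$ over $L(U)$ \cite[Cor.~12.2.3, Lemma~13.1.1]{FJ08}.
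\end{itemize}

In particular, (H) shows that finite separable extensions of Hilbertian fields are Hilbertian.

If $B$ and $G$ are permutation groups on finite sets $\Delta$ and $\Omega$, then $B\wr G$ denotes the permutation group $B^{\Omega}\rtimes G$ on $\Delta\times\Omega$. We write $G^{(c)}$ for the $c$th term of the closed derived series of a profinite group $G$.

\section{Results}

We begin with the criterion. Until the end of the proof of Proposition \ref{prop:crit}, let $N$ be a Galois extension of a Hilbertian field $K$, and let $M$ be an intermediate field that is not Hilbertian. Fix an irreducible $f\in M[T,X]$, monic and separable in $X$, for which the set
$$S=\{a\in M\mid f(a,X)\text{ is irreducible over }M\}$$
is finite. Since $M$ is infinite, $f\notin M[X]$.

Let $d$ be the order of the Galois group of $f$ over $K_s(T)$. Choose a finite Galois extension $C/K$ that contains the coefficients of $f$ and is so large that the Galois group of $f$ over $C(T)$ has order $d$. Replacing $K$ by $C\cap M$ keeps $K$ Hilbertian and replaces $\Gal(N/K)$ by an open subgroup. As our aim is to find sections of $\Gal(N/K)$, we may therefore assume that
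$$f\in K[T,X]\qquad\text{and}\qquad C\cap M=K.$$

Let $E$ be a finite extension of $K$ in $M$, and let $\Omega_E=\{\sigma_1,\dots,\sigma_m\}$ be the set of $K$-embeddings of $E$ in $K_s$, with $\sigma_1$ the inclusion. We denote by $G_E$ the permutation group that $\Gal(C)$ induces on $\Omega_E$. It is transitive, because $C/K$ is Galois and $C\cap E=K$. It is a section of $\Gal(N/K)$, because every $\sigma_i(E)$ lies in $N$. Put $C_i=C\sigma_i(E)$ and $L=C_1\cdots C_m$.

\begin{lemma}\label{lem:spec}
There is $a\in E\smallsetminus S$ such that $f(a,X)$ is separable and irreducible over $E$, and such that the splitting fields $F_i$ of $f(\sigma_i(a),X)$ over $C_i$ have the following properties: $[F_i:C_i]\leq d$, and the restriction map
\begin{equation}\label{eq:res}
\Gal(L)\longrightarrow\prod_{i=1}^m\Gal(F_i/C_i)
\end{equation}
is surjective.
\end{lemma}

\begin{proof}
Take a basis $w_1,\dots,w_m$ of $E/K$ and set
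$$T_i=\sum_{j=1}^m\sigma_i(w_j)U_j,\qquad h(U,X)=\prod_{i=1}^m f(T_i,X).$$
The matrix $(\sigma_i(w_j))$ is invertible, so the $T_i$ are algebraically independent over $L$ and $L(U)=L(T_1,\dots,T_m)$. The polynomial $h$ is separable in $X$, since its factors are distinct monic irreducible separable polynomials over $K(T_1,\dots,T_m)$.

As $L\supseteq C$, the splitting field of $f(T_i,X)$ over $L(T_i)$ has degree $d$ and is regular over $L$. Algebraically independent regular extensions are linearly disjoint \cite[\S2.6]{FJ08}, so the Galois group of $h$ over $L(U)$ has order $d^m$. Also, $f(T_1,X)$ is irreducible over $E(T_1)$, and hence over its purely transcendental extension $E(U)$.

Apply (H) to the pairs $(L,h)$ and $(E,f(T_1,X))$, with $g=\prod_{s\in S}(T_1-s)$. We obtain $u\in K^m$, and we put $a=\sum_j w_ju_j$. Then $a\notin S$, and $f(a,X)$ is separable and irreducible over $E$. The image of \eqref{eq:res} is the Galois group over $L$ of $h(u,X)=\prod_i f(\sigma_i(a),X)$, so it has order $d^m$. By (S), each $\Gal(F_i/C_i)$ has order at most $d$. Hence \eqref{eq:res} is surjective.
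\end{proof}

The polynomial $f(a,X)$ factors over $M$. Adjoining a factor produces a wreath product.

\begin{lemma}\label{lem:step}
There is a finite extension $E'$ of $E$ in $M$ such that $G_{E'}\cong B\wr G_E$ as permutation groups, where $1<|B|\leq d$.
\end{lemma}

\begin{proof}
Take $a$ as in Lemma \ref{lem:spec}. Since $a\notin S$, the polynomial $f(a,X)$ has a nontrivial proper monic factor in $M[X]$. Let $E'$ be generated over $E$ by the coefficients of this factor. Then $E'\neq E$, because $f(a,X)$ is irreducible over $E$.

Let $\Delta_i\subseteq\Omega_{E'}$ be the set of embeddings that extend $\sigma_i$. The group $\Gal(C)$ permutes the blocks $\Delta_i$ in the same way as it permutes the $\sigma_i$, and the stabilizer of $\Delta_i$ is $\Gal(C_i)$. Let $B_i$ be the group that this stabilizer induces on $\Delta_i$. Since $G_{E'}$ is transitive, $B=B_1$ is transitive on $\Delta_1$. As $|\Delta_1|=[E':E]>1$, we have $B\neq1$.

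Each $\tau\in\Delta_i$ carries our factor to a monic factor of $f(\sigma_i(a),X)$, so $\tau(E')\subseteq F_i$. Thus the action of $\Gal(C_i)$ on $\Delta_i$ factors through $\Gal(F_i/C_i)$. This gives $|B|\leq d$. By the surjectivity of \eqref{eq:res}, it also shows that $G_{E'}$ contains $B_1\times\dots\times B_m$.

Identify each $\Delta_i$ with $\Delta_1$ by means of an element of $G_{E'}$. This identifies $B_i$ with $B$ and makes $G_{E'}$ a subgroup of $B\wr G_E$. The subgroup contains $B^m$ and maps onto $G_E$, so it is the whole wreath product.
\end{proof}

The bound $d$ does not depend on $E$. Iterating the lemma now proves the criterion, in its contrapositive form.

\begin{proposition}\label{prop:crit}
Let $N$ be a Galois extension of a Hilbertian field $K$, and suppose that some intermediate field $M$ is not Hilbertian. Then there is a prime $\ell$ such that every finite $\ell$-group is a section of $\Gal(N/K)$.
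\end{proposition}

\begin{proof}
Starting from $E_0=K$, Lemma \ref{lem:step} gives a tower $E_0\subset E_1\subset\cdots$ in $M$ and permutation groups $B_1,B_2,\dots$ with
$$G_{E_j}\cong B_j\wr\dots\wr B_1,\qquad 1<|B_j|\leq d.$$
Some prime $\ell\leq d$ divides $|B_j|$ for infinitely many $j$.

Given $k\geq1$, choose $j$ so that $\ell$ divides exactly $k$ of $|B_1|,\dots,|B_j|$. If $\ell$ divides $|B_i|$, let $D_i\leq B_i$ have order $\ell$ and let $O_i$ be an orbit of $D_i$ of length $\ell$. Otherwise let $D_i=1$ and let $O_i$ be a single point. The subgroup $D_j\wr\dots\wr D_1$ of $G_{E_j}$ preserves $O_j\times\dots\times O_1$ and induces on it the $k$-fold iterated wreath product of $\Z/\ell\Z$. The latter group is therefore a section of $\Gal(N/K)$. It has order $\ell^{1+\ell+\dots+\ell^{k-1}}$, so it is a Sylow $\ell$-subgroup of the symmetric group of degree $\ell^k$. By the theorems of Cayley and Sylow, it contains a copy of every group of order $\ell^k$.
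\end{proof}

\begin{rem}
Free groups are residually finite $\ell$-groups, so no nontrivial group law holds in all finite $\ell$-groups. The criterion therefore applies whenever $\Gal(N/K)$ satisfies a nontrivial law, for instance when it has finite exponent. The law $[x,y]=1$ gives Kuyk's theorem.
\end{rem}

It remains to check the hypothesis of the criterion for $\prod_p\GL_n(\Z_p)$. For the factor $p=\ell$ we use a standard fact, whose proof we include.

\begin{lemma}\label{lem:rank}
For each $n$ and each prime $\ell$ there is an integer $r$ such that every closed subgroup $H$ of $\GL_n(\Z_\ell)$ is topologically generated by at most $r$ elements.
\end{lemma}

\begin{proof}
For $i\geq2$ let $H_i=H\cap(1+\ell^i\Mat_n(\Z_\ell))$. The map $1+\ell^iY\mapsto Y\bmod\ell$ identifies $H_i/H_{i+1}$ with a subspace $V_i$ of $\Mat_n(\F_\ell)$. Since
$$(1+\ell^iY)^\ell\equiv1+\ell^{i+1}Y\pmod{\ell^{i+2}},$$
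we have $V_i\subseteq V_{i+1}$, and the inclusion is induced by the $\ell$th power map. Choose a basis of $V_2$, extend it to a basis of $V_3$, and so on. At most $n^2$ vectors are chosen in all. Lift each to the group $H_i$ at whose level it was chosen. Suitable powers of the lifts generate every $H_i/H_{i+1}$, so the lifts generate a dense subgroup of $H_2$. As $[H:H_2]\leq\ell^{2n^2}$, we may take $r=n^2+\ell^{2n^2}$.
\end{proof}

\begin{proposition}\label{prop:group}
For each $n$ and each prime $\ell$, some finite $\ell$-group is not a section of $\prod_p\GL_n(\Z_p)$.
\end{proposition}

\begin{proof}
Put $c=n!$ and take $r$ from Lemma \ref{lem:rank}. Suppose that a finite $\ell$-group $Q$ is a quotient of a closed subgroup of $\prod_p\GL_n(\Z_p)$. A Sylow pro-$\ell$ subgroup $P$ of that subgroup still maps onto $Q$.

For $p\neq\ell$, the image $P_p$ of $P$ in $\GL_n(\Z_p)$ meets the open pro-$p$ subgroup $1+p\Mat_n(\Z_p)$ trivially, so it is a finite $\ell$-group. Over an algebraically closed field of characteristic zero, every irreducible representation of a finite $\ell$-group is induced from a one-dimensional representation of a subgroup \cite[\S8.5]{Se77}. Hence $P_p$ is conjugate over $\overline{\Q}_p$ to a group of monomial matrices. The diagonal matrices in this group form an abelian normal subgroup. The quotient is solvable of order at most $c$, so its derived length is at most $c-1$. Thus $P_p^{(c)}=1$ for all $p\neq\ell$.

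It follows that $P^{(c)}$ lies in the single factor $\GL_n(\Z_\ell)$. By Lemma \ref{lem:rank}, its quotient $Q^{(c)}$ is generated by at most $r$ elements.

Now take a finite $\ell$-group $W$ with $W^{(c)}\neq1$, such as the group of upper unitriangular matrices of size $2^c+1$ over $\F_\ell$. The $c$th derived subgroup of the direct power $W^{r+1}$ is $(W^{(c)})^{r+1}$. It maps onto $(\Z/\ell\Z)^{r+1}$, so it cannot be generated by $r$ elements. Hence $W^{r+1}$ is not a section.
\end{proof}

The two propositions give the main theorem, for all intermediate fields at once.

\begin{theorem}\label{thm:main}
Let $G$ be a closed subgroup of $\prod_p\GL_n(\Z_p)$ and $H$ a closed normal subgroup of $G$. If $N$ is a Galois extension of a Hilbertian field $K$ with $\Gal(N/K)\cong G/H$, then every field $M$ with $K\subseteq M\subseteq N$ is Hilbertian. In particular, $G$ is Galois-Hilbertian.
\end{theorem}

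\begin{proof}
If some $M$ were not Hilbertian, Proposition \ref{prop:crit} would give a prime $\ell$ such that every finite $\ell$-group is a section of $G/H$, and hence of $\prod_p\GL_n(\Z_p)$. This contradicts Proposition \ref{prop:group}. The last assertion is the case $M=N$.
\end{proof}

Finally, we recover the full conjecture, first proved in \cite{BFW16}.

\begin{theorem}
If $A$ is an abelian variety over a Hilbertian field $K$ and $K\subseteq M\subseteq K(A_{\tor})$, then $M$ is Hilbertian.
\end{theorem}

\begin{proof}
The extension $K(A_{\tor})/K$ is normal, so $N=K(A_{\tor})\cap K_s$ is Galois over $K$ with group $\mathrm{Aut}(K(A_{\tor})/K)$. This group acts faithfully and continuously on $A_{\tor}\cong\bigoplus_p(\Q_p/\Z_p)^{n_p}$, where $n_p\leq2\dim A$. It is therefore isomorphic to a closed subgroup of $\prod_p\GL_{2\dim A}(\Z_p)$, and $M\cap N$ is Hilbertian by Theorem \ref{thm:main}. The field $M$ is purely inseparable over $M\cap N$, and purely inseparable extensions of Hilbertian fields are Hilbertian \cite[Prop.~12.3.3]{FJ08}.
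\end{proof}

\end{document}
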